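\documentclass[preprint,amsmath,amssymb,11pt,aps]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{On the higher-loop effective potential in the three-dimensional noncommutative superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chiral superfield model on the three-dimensional ${\cal N}=2/2$ superspace, whose chiral effective potential was known at one loop and to first order in the noncommutativity parameter $\Sigma^2$. We find the one- and two-loop effective potentials in closed form, exactly in $\Sigma$ and for arbitrary superpotentials. At any loop order, we express the highest power of $\Sigma$ in the effective superpotential through scalar graphs with one-face embeddings. We prove that the cubic model is finite and that the quartic model with seven deformation couplings is renormalizable to all orders, and we derive the two-loop flow of these couplings.
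\end{abstract}
\maketitle

Superspace keeps supersymmetry manifest at every step of a quantum calculation \cite{Superspace}. Its fermionic coordinates need not anticommute, however. Deformations in which half of them generate a Clifford algebra were introduced in \cite{FL,KPT}. In four Euclidean dimensions they lead to the ${\cal N}=\frac12$ theories of \cite{Sei}, where the Wess-Zumino Lagrangian acquires a term $F^3$ with no conjugate partner.

Much is known about this four-dimensional model. Its holomorphic superpotential receives quantum corrections, while the antiholomorphic one does not \cite{BFR1,TY}. The one-loop effective potential was resummed in \cite{BFR2,BBP,ABBP}, and the two-loop divergences were calculated in \cite{GPR,JJP}. Renormalizability to all orders was established in \cite{BF,Rom,BR} by combining power counting with global $U(1)$ charges. We do not know of a calculation of the complete two-loop potential.

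The three-dimensional case is less developed. Classical models were proposed in \cite{earlier}, and a twist deformation of the ${\cal N}=1$ model showed signs of non-renormalizability at two loops \cite{twist}. A formulation suited to quantum calculations, in which ${\cal N}=2$ supersymmetry is broken to ${\cal N}=2/2$, was given by Gama, Nascimento and Petrov \cite{GNP}. For a quartic superpotential they obtained a one-loop K\"ahler potential and the term of order $\Sigma^2$ in the one-loop chiral potential, and they left higher loops open. Two-loop potentials have been available only for the undeformed ${\cal N}=2$ model \cite{BMS}.

In this paper we solve the problem through two loops without expanding in $\Sigma$. The results are Eqs.~(\ref{V1}) and (\ref{VA})--(\ref{VC}), with the chiral sector written out in (\ref{E}). We then obtain two statements valid at all loop orders: the formula (\ref{allloop}) for the effective superpotential, and the renormalizability of the quartic model with the couplings (\ref{P}). Finally, we derive the renormalization group equation (\ref{RG}). All statements are perturbative, and barred and unbarred quantities are independent.

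We start from the Euclidean action of \cite{GNP},
\be
\label{action}
S=\int d^7z\,\Phi\bar\Phi-\int d^5z\,W_*(\Phi)-\int d^5\bar z\,\bar W(\bar\Phi),\qquad \{\theta^\alpha,\theta^\beta\}_*=2\Sigma^{\alpha\beta},
\ee
but we allow $W$ and $\bar W$ to be arbitrary polynomials. The model considered there has $W=\frac m2\Phi^2+\frac\lambda3\Phi^3+\frac g4\Phi^4$, and similarly for $\bar W$. We write $W_n=W^{(n)}(\phi)$, $\bar W_n=\bar W^{(n)}(\bar\phi)$ and $\bar\mu=\bar W_2$.

In the conventions of \cite{GNP}, $\Phi=\phi+\theta^\alpha\psi_\alpha-\theta^2F$ and
\be
\theta^2*\theta^2=c^2,\qquad c^2\equiv-\tfrac12\Sigma^2,\qquad \Sigma^2=\Sigma^{\alpha\beta}\Sigma_{\alpha\beta}.
\ee
Hence $\frac12(1\mp\theta^2/c)$ are orthogonal projectors, on which $\Phi|_{\psi=0}$ takes the values $\phi_\pm=\phi\pm cF$. This fixes the bosonic part of $W_*$, and the unbroken supersymmetry fixes the rest. With $e^S=e^{-\int d^3x\,{\cal L}}$, the component Lagrangian is
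\bea
\label{L}
{\cal L}&=&\partial\bar\phi\cdot\partial\phi+\bar\psi\,\gamma\cdot\partial\psi+{\cal V}+\tfrac12Y\psi\psi+\tfrac12\bar W_2\bar\psi\bar\psi,\qquad {\cal V}=U+\bar F\bar W_1-\bar FF,\\
\label{Ustar}
U&=&\frac{W(\phi_+)-W(\phi_-)}{2c},\qquad Y=\frac{W'(\phi_+)-W'(\phi_-)}{\phi_+-\phi_-}.
\eea
Here $\gamma_m$ are the Pauli matrices and $\psi\chi=\psi^T\varepsilon\chi$ with $\varepsilon_{12}=1$. The form (\ref{Ustar}) is known from \cite{HKKS,AGVM}.

Renormalization will force us to enlarge the model, so we let $U(\phi,F,\bar\phi)$ and $Y(\phi,F,\bar\phi)$ be any polynomials obeying $FY=\partial_\phi U$. This is the condition for the action to be invariant under the ${\cal N}=2/2$ transformations
\be
\label{susy}
\delta\phi=\xi\psi,\quad \delta\psi=-F\xi,\quad \delta\bar\psi=\gamma\cdot\partial\bar\phi\,\xi,\quad \delta\bar F=-\xi\gamma\cdot\partial\bar\psi,\quad \delta F=\delta\bar\phi=0.
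\ee
Being linear, they are also symmetries of the effective action. For constant fields and $\bar\psi=0$, the effective Lagrangian is therefore
\be
\label{ward}
V+\frac{\psi\psi}{2F}\,\partial_\phi V,\qquad V=V(\phi,\bar\phi,F,\bar F),
\ee
and it suffices to calculate $V$ on bosonic backgrounds. At $\bar F=0$, $V$ is the component form of the chiral potential of \cite{GNP}, a function of $\Phi$ and its $Q$-derivatives. The terms linear in $\bar F$ contain the K\"ahler potential.

Let us find the propagators in such a background. Subscripts on $U$ and $Y$ will denote partial derivatives. We define
\bea
&&a=U_{\phi\phi},\qquad b=U_{\phi\bar\phi}+\bar\mu U_{\phi F},\qquad r^2a=U_{\bar\phi\bar\phi}+2\bar\mu U_{\bar\phi F}+\bar\mu^2U_{FF}+\bar F\bar W_3,\nn\\
\label{masses}
&&M_s^2=b+sra\quad(s=\pm),\qquad M_0^2=\bar\mu Y,\qquad \kappa_s=\frac{s}{2r}.
\eea
Square roots are continued from the region $F=\bar F=0$, $\bar\mu W_2>0$. Changing the sign of $r$ only exchanges the two values of $s$.

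In the basis $(\phi,\bar\phi,F,\bar F)$, the bosonic Hessian $H(p)$ is the matrix of second derivatives of ${\cal V}$, with $p^2$ added to the $\phi\bar\phi$ entries. The vectors
\be
e_s=(sr,\,1,\,\bar\mu,\,\ell_s),\qquad \ell_s=srU_{\phi F}+U_{\bar\phi F}+\bar\mu U_{FF},
\ee
satisfy $He_s=(p^2+M_s^2)(1,sr,0,0)$. Using this and the sums
\be
\label{sums}
\sum_s\kappa_s=0,\qquad \sum_s\kappa_s\,sr=1,\qquad \sum_s\kappa_s(sr)^2=0,
\ee
one verifies by multiplication that
\be
\label{prop}
H^{-1}=\sum_s\frac{\kappa_s\,e_se_s^T}{p^2+M_s^2}-C,\qquad C_{F\bar F}=C_{\bar FF}=1,\quad C_{\bar F\bar F}=U_{FF},
\ee
the other entries of the contact term $C$ being zero. The fermionic operator in the basis $(\psi,\bar\psi)$ and its inverse are
\be
\label{fprop}
\begin{pmatrix}Y&i\gamma\cdot p\\ i\gamma\cdot p&\bar\mu\end{pmatrix},\qquad
G_F=\frac1{p^2+M_0^2}\begin{pmatrix}\bar\mu&-i\gamma\cdot p\\ -i\gamma\cdot p&Y\end{pmatrix}.
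\ee

Up to a sign, $\det H=(p^2+M_+^2)(p^2+M_-^2)$, and the fermionic Pfaffian is $p^2+M_0^2$. In dimensional regularization $\frac12\int\frac{d^3p}{(2\pi)^3}\ln(p^2+M^2)=-M^3/12\pi$. Therefore, the one-loop potential is
\be
\label{V1}
V_1=-\frac1{12\pi}\big(M_+^3+M_-^3-2M_0^3\big).
\ee
For the star product (\ref{Ustar}), we put $\mu_\pm=W''(\phi_\pm)$ and $\nu=Y$. Then
\be
\label{starmass}
a=\frac{\mu_+-\mu_-}{2c},\qquad b=\bar\mu\,\frac{\mu_++\mu_-}{2},\qquad r^2=c^2\bar\mu^2+\frac{\bar F\bar W_3}{a}.
\ee
At $\bar F=0$ we take $r=c\bar\mu$, so that $M_\pm^2=\bar\mu\mu_\pm$ and
\be
\label{V1chiral}
V_1=-\frac{\bar\mu^{3/2}}{12\pi}\big(\mu_+^{3/2}+\mu_-^{3/2}-2\nu^{3/2}\big)
=-\frac{c^2F^2\bar\mu^{3/2}}{12\pi}\Big(\frac{3W_3^2}{4\sqrt{W_2}}+\sqrt{W_2}\,W_4\Big)+O(c^4).
\ee
The term of order $c^2$ reproduces the chiral potential of \cite{GNP}, except for the overall sign. Our sign agrees with that of the two-point function of order $\lambda^2$ in the same paper.

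The term of (\ref{V1}) linear in $\bar F$ is
\be
-\bar F\,\partial_{\bar\phi}\,\frac{K_1(\phi_+,\bar\phi)-K_1(\phi_-,\bar\phi)}{2c},\qquad K_1=\frac{\sqrt{W_2\bar W_2}}{4\pi}.
\ee
This is the star deformation of the undeformed one-loop K\"ahler potential $K_1$ of \cite{BMS}. Only part of its $\Sigma$ dependence appears in \cite{GNP}, where the antichiral field is frozen in the chiral part of the trace.

Now we turn to two loops. For $i,j,k\in\{+,-,0\}$, the required integrals are \cite{FKRS}
\bea
J_i&=&\int\frac{d^dp}{(2\pi)^d}\frac1{p^2+M_i^2}=-\frac{M_i}{4\pi},\nn\\
\label{IJ}
I_{ijk}&=&\int\frac{d^dp\,d^dq}{(2\pi)^{2d}}\frac{1}{(p^2+M_i^2)(q^2+M_j^2)((p-q)^2+M_k^2)}
=\frac1{16\pi^2}\ln\frac{\Lambda}{M_i+M_j+M_k}.
\eea
Here $d=3-2\epsilon$, and $\ln\Lambda$ stands for $\frac1{4\epsilon}+\ln\rho+\frac12$, with $\rho$ the $\overline{\rm MS}$ scale. We denote by
\be
\nabla_s=sr\,\partial_\phi+\partial_{\bar\phi}+\bar\mu\,\partial_F+\ell_s\,\partial_{\bar F}
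\ee
the derivative along $e_s$. In products of the $\nabla_s$ the coefficients are not differentiated. By (\ref{prop}), each bosonic line, apart from its contact term, attaches $\nabla_s$ to both of its ends and carries the weight $\kappa_s$.

The contact term needs separate attention. Every entry of $C$ has at least one index $\bar F$. A vertex contains at most one leg $\bar F$, and its other legs are then all $\bar\phi$. Thus $C$ cannot close a loop at one vertex, and it can occur on at most one line of a sunset graph. Such a line starts at the vertex $\frac12\bar W_3\,\delta\bar F\,\delta\bar\phi^2$ and shrinks to a point. It ends either on an $F$ leg of a cubic vertex of $U$ or on a second copy of the same vertex. These two possibilities give the second and third terms in the first bracket below.

The fermionic tadpoles following from (\ref{fprop}) are $\langle\psi\psi\rangle=-2\bar\mu J_0$ and $\langle\bar\psi\bar\psi\rangle=-2YJ_0$. The figure-eight graphs and the contact terms together give
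\bea
\label{VA}
V_A&=&\sum_{s,t}\kappa_s\kappa_tJ_sJ_t\Big[\tfrac18\nabla_s^2\nabla_t^2{\cal V}+\tfrac12\bar W_3\nabla_s\nabla_tU_F+\tfrac14\bar W_3^2U_{FF}\Big]\nn\\
&&-\tfrac12J_0\sum_s\kappa_sJ_s\big(\bar\mu\nabla_s^2Y+Y\bar W_4\big).
\eea
The rest of the bosonic sunset is
\be
\label{VB}
V_B=-\frac1{12}\sum_{s,t,u}\kappa_s\kappa_t\kappa_u\,\big(\nabla_s\nabla_t\nabla_u{\cal V}\big)^2I_{stu}.
\ee

The sunset with a fermion loop is $\frac14\langle{\rm Tr}(G_F\,\delta{\cal M}\,G_F\,\delta{\cal M})\rangle$, where $\delta{\cal M}$ is the linear fluctuation of ${\rm diag}(Y,\bar W_2)$. Along $e_s$ it equals ${\rm diag}(y_s,\bar W_3)$, with $y_s=\nabla_sY$. For fermion momenta $p$ and $q$, the spinor trace leaves the numerator
\be
\tfrac12\big(\bar\mu^2y_s^2+Y^2\bar W_3^2-2p\cdot q\,y_s\bar W_3\big).
\ee
Writing $-2p\cdot q=(p-q)^2-p^2-q^2$ and cancelling denominators, we get
\be
\label{VC}
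V_C=\frac12\sum_s\kappa_s\Big\{\big[(\bar\mu y_s+Y\bar W_3)^2-M_s^2y_s\bar W_3\big]I_{s00}+y_s\bar W_3J_0(J_0-2J_s)\Big\}.
\ee
There are no other one-particle irreducible two-loop graphs. Therefore, $V_2=V_A+V_B+V_C$ is the complete two-loop potential, exact in the deformation and in both auxiliary fields. Its ultraviolet divergence is the coefficient of $\ln\Lambda$.

Let us write this result out for the star product at $\bar F=0$. In this case $\kappa_\pm=\pm1/(2c\bar\mu)$ and $\ell_\pm=\pm c\bar\mu\mu_\pm$. On functions of $\phi_+$ and $\phi_-$, the operator $\nabla_\pm$ acts as $\pm2c\bar\mu\,\partial/\partial\phi_\pm$. We put $W_n^+=W^{(n)}(\phi_+)$ and
\be
\nu_+=\frac{\partial\nu}{\partial\phi_+}=\frac{\mu_+-\nu}{2cF},\qquad \nu_{++}=\frac{\partial^2\nu}{\partial\phi_+^2}=\frac{W_3^+-2\nu_+}{2cF}.
\ee
The cubic vertices become
\be
\nabla_+^3{\cal V}=c\bar\mu\big(4c\bar\mu^2W_3^++3\bar W_3\mu_+\big),\quad \nabla_+^2\nabla_-{\cal V}=c\bar\mu\bar W_3(2\mu_+-\mu_-),\quad y_+=2c\bar\mu\nu_+.
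\ee
The others follow from $c\to-c$, which exchanges the labels $+$ and $-$. Substitution into (\ref{VA})--(\ref{VC}) gives $V_2=E(c)+E(-c)$, where
\bea
\label{E}
E(c)&=&c\bar\mu^2\Big[\bar\mu\nu_+^2I_{+00}-\tfrac16\bar\mu(W_3^+)^2I_{+++}+\tfrac14W_4^+J_+^2-\nu_{++}J_+J_0\Big]\nn\\
&+&\bar W_3\Big[\tfrac12\nu_+\big(\bar\mu(2\nu-\mu_+)I_{+00}+J_0^2-2J_0J_+\big)+\tfrac14W_3^+\big(J_+^2-\bar\mu\mu_+I_{+++}\big)\Big]\nn\\
&+&\frac{\bar W_3^2}{32c\bar\mu}\Big[8\nu^2I_{+00}-3\mu_+^2I_{+++}+(2\mu_+-\mu_-)^2I_{++-}+\frac{\mu_+}{\bar\mu}(J_+-J_-)^2\Big]\nn\\
&+&\frac{\bar W_4}{8c\bar\mu}\,J_+\big(\mu_+J_++\mu_-J_--2\nu J_0\big).
\eea
With (\ref{IJ}), this is the two-loop chiral potential in terms of elementary functions.

Three checks are available. First, $E(c)+E(-c)$ vanishes as $c\to0$, as unbroken ${\cal N}=2$ supersymmetry requires. Second, in zero dimensions the integrals over the antichiral fields produce mutually cancelling Jacobians, so the potential at $\bar F=0$ cannot depend on $\bar W$. Indeed, for $J_i=M_i^{-2}$ and $I_{ijk}=J_iJ_jJ_k$, each of the last three lines of (\ref{E}) drops out of the sum. Third, at $c=0$ the coefficient of $F\bar F$ in $V_A+V_B+V_C$ is $-\partial_\phi\partial_{\bar\phi}K_2$, with
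\be
K_2=\frac{W_3\bar W_3}{96\pi^2}\ln\frac{\Lambda}{3\sqrt{W_2\bar W_2}}.
\ee
Up to the choice of $\Lambda$, this is the two-loop K\"ahler potential of \cite{BMS}.

The potential (\ref{E}) contains a structure that is absent at one loop. The effective superpotential proper, with no $Q$-derivatives, is defined by
\be
V|_{\bar F=0}=F\,\partial_\phi W_{\rm eff}+O(F^2).
\ee
By (\ref{V1chiral}), it has no one-loop correction. At two loops only the first line of (\ref{E}) contributes to this order. Using $\nu_+=\frac12W_3+\frac16cFW_4+\ldots$ and $\nu_{++}=\frac13W_4+\frac16cFW_5+\ldots$, we find
\be
\label{W2}
W_{\rm eff}^{(2)}=\frac{c^2\bar\mu^2}{6}\big(W_4J^2-\bar\mu W_3^2I\big)
=-\frac{\Sigma^2\bar\mu^3}{192\pi^2}\Big[W_2W_4-W_3^2\ln\frac{\Lambda}{3\sqrt{\bar\mu W_2}}\Big],
\ee
where all masses in $I$ and $J$ equal $\sqrt{\bar\mu W_2}$. For $g=0$ this is the finite expression $-\frac{\Sigma^2\lambda^2\bar\mu^3}{96\pi^2}\ln(m+2\lambda\Phi)$, up to a constant. No such correction exists in the undeformed massive model \cite{BMS}. The term linear in $\Phi$ is the counterpart of the four-dimensional tadpole noticed in \cite{TY}.

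The result (\ref{W2}) can be extended to any number of loops $L$. We first isolate the highest power of $c$. In a background with $\bar F=0$, rescale the fluctuations of $F$ and $\bar\phi$ by $1/c$, and those of $\psi$ and $\bar\psi$ by $1/\sqrt c$. The Lagrangian acquires an overall factor $1/c$, and each vertex containing $\bar W_n$ acquires a further factor $c^{2-n}$. All remaining dependence on $c$ is through $cF$.

An $L$-loop graph is therefore $c^{L-1-N}$ times a function of $cF$, where $N=\sum(n-2)$ is summed over its antichiral vertices. Its contribution to $W_{\rm eff}$ is proportional to $c^{L-N}$. Since the original Feynman rules are polynomial in $c^2$, so is $W_{\rm eff}^{(L)}$. Its degree in $c$ is at most $L$, and the coefficient of $c^L$ comes from graphs without antichiral vertices.

For these graphs the antichiral fields are Gaussian, and we can integrate them out as in \cite{TY,BFR2}. What remains is
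\be
\label{matrix}
{\cal L}=\frac1{2c}\,{\rm Str}\Big[\frac{(\partial X)^2}{2\bar\mu}+W(X)\Big],\qquad
X=\begin{pmatrix}\phi_+&2c\psi_1\\ \psi_2&\phi_-\end{pmatrix}.
\ee
To verify this, expand ${\rm Str}X^n$ to second order in the odd entries:
\be
{\rm Str}X^n=\phi_+^n-\phi_-^n+nc\,\psi\psi\sum_{j=0}^{n-2}\phi_+^j\phi_-^{n-2-j}.
\ee
This reproduces (\ref{Ustar}), and for $n=2$ it gives the kinetic term $(\partial\phi\cdot\partial F+\frac12\partial\psi\cdot\partial\psi)/\bar\mu$. The representation of the Clifford product by supermatrices is known \cite{KKM,TY}, as is the link between this deformation and nonplanar graphs \cite{OV}.

Supertraces are contracted by the same rules as the traces of a Hermitian matrix model \cite{AGM}. Let $G$ be an $L$-loop one-particle irreducible vacuum graph of the real scalar theory $(\partial\varphi)^2/2\bar\mu+W(\varphi)$. Let $V_G(\phi)$ be its regularized contribution to the effective potential of that theory, including the symmetry factor. In the theory (\ref{matrix}), $G$ is multiplied by $(2c)^{L-1}$ and averaged over all cyclic orderings of the lines at its vertices. Each face of the resulting ribbon graph gives the supertrace of the background insertions on its boundary.

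We expand around $X=\phi\cdot1$, so that the insertion is $\delta X=cF\,{\rm diag}(1,-1)$. Then ${\rm Str}\,\delta X^n$ equals $2(cF)^n$ for odd $n$ and vanishes for even $n$, including $n=0$. Every face thus costs at least one power of $F$. A term linear in $F$ requires exactly one face, carrying exactly one insertion. The sum over the positions of this insertion is the derivative of $V_G$ with respect to $\phi$.

Denoting by $f_G$ the fraction of cyclic orderings that give one face, we obtain, up to a term independent of $\phi$,
\be
\label{allloop}
W^{(L)}_{\rm eff}(\phi)=(2c)^L\sum_Gf_G\,V_G(\phi)+(\text{lower powers of }c).
\ee
Every lower power contains an antichiral vertex. For quadratic $\bar W$, the first term is therefore the complete answer at every loop order. A ribbon graph of genus $h$ has $L+1-2h$ faces, so this term vanishes for odd $L$.

For $L=2$, the figure-eight has $V_G=\frac18\bar\mu^2W_4J^2$ and $f_G=\frac13$. The sunset has $V_G=-\frac1{12}\bar\mu^3W_3^2I$ and $f_G=\frac12$. Thus (\ref{allloop}) reproduces (\ref{W2}) by an independent route.

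Let us move on to renormalization, with $W$ and $\bar W$ of degree at most four. For $g\neq0$, the divergence of (\ref{W2}) is not of the form of the classical action. We therefore consider the larger family
\bea
\label{UP}
U&=&FW_1+FW_3P,\qquad Y=W_2+W_4P,\\
\label{P}
P&=&h_1F^2+h_2F\bar W_2\bar W_3+h_3\bar W_2^3+h_4F\bar W_3^3+h_5\bar W_2^2\bar W_3^2+h_6\bar W_2\bar W_3^4+h_7\bar W_3^6.
\eea
Here $P$ contains all monomials of dimension three in $F$, $\bar W_2$ and $\bar W_3$. The star product corresponds to $h_1=c^2/6$, with the other $h_i$ zero. We will show that this family is closed under renormalization, adapting the charge counting of \cite{BF,Rom,BR}.

We regularize by inserting $(1-\Box/\Lambda_0^2)^2$ in the three kinetic terms. This makes all graphs finite and preserves (\ref{susy}). We use the standard result \cite{Collins} that, once subdivergences are subtracted, the divergence of a graph is a polynomial in the external momenta, masses and couplings. Its coefficients have the form $\Lambda_0^n\ln^j\Lambda_0$ with $n\ge0$, and the sum of the divergences at each order has the linear symmetries of the regularized action.

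The action is invariant under an $R$ symmetry acting on fields and couplings. The dimensions $\Delta$, the charges $R$ and the weights $\tau=\Delta+R$ are
\be
\begin{array}{c|cccccccccc}
&\phi&\psi&F&\bar\phi&\bar\psi&\bar F&W_n&\bar W_n&h_i&\partial,\ \Lambda_0\\ \hline
\Delta&\frac12&1&\frac32&\frac12&1&\frac32&2-\frac n2&2-\frac n2&-2&1\\
R&\frac12&-\frac12&-\frac32&-\frac12&\frac12&\frac32&2-\frac n2&\frac n2-2&4&0\\
\tau&1&\frac12&0&0&\frac32&3&4-n&0&2&1
\end{array}
\ee
Each counterterm has $\Delta=3$ and $R=0$, hence $\tau=3$, and no weight in the table is negative. It follows that a counterterm contains at most one factor $h_i$. Those without any are the counterterms of the ${\cal N}=2$ model, which reduce to a wave function renormalization \cite{Superspace,BMS}.

In a counterterm with one factor $h_i$, the other factors have total weight one. That weight cannot be carried by a derivative, because all factors of weight zero are scalars. The counterterm is thus determined by constant backgrounds. On these, the Feynman rules depend on $\phi$ and $\bar\phi$ only through $W_n$ and $\bar W_n$ with $n\geq2$. So the counterterm has the form
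\be
\label{ct}
W_3A_1+\tfrac12\psi\psi\,A_2+\Lambda_0A_3,
\ee
where the $A_j$ are polynomials in $F$, $\bar W_2$, $\bar W_3$ and the constants $W_4$, $\bar W_4$.

The Ward identity (\ref{ward}) gives $W_4A_1=FA_2$. Hence $A_1=F\,\delta P$ and $A_2=W_4\,\delta P$ for some polynomial $\delta P$. By dimension, $\delta P$ is a combination of the seven monomials in (\ref{P}), so it is absorbed by the $h_i$.

The last term of (\ref{ct}) is a pure power divergence. It is subtracted without introducing a parameter, and it is absent in dimensional regularization. All these counterterms have the symmetries and weights used in the argument, which therefore applies again at the next order. By induction, the model (\ref{UP}) is renormalizable to all orders.

For $g=0$ one can say more. Assign the charge $1$ to the chiral fields, $-1$ to the antichiral ones, $-n$ to $W_n$, $n$ to $\bar W_n$ and $0$ to $c$. The star-product action is neutral. When $W_4=0$, all the available factors $F$, $\bar W_2$, $\bar W_3$, $\bar W_4$ have positive charge, which excludes the last two terms of (\ref{ct}).

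In the first term, $A_1/c^2$ must have charge $3$ and dimension $\frac92$, so it is proportional to $F^3$. But $c^2W_3F^3$ is the tree vertex itself, and no loop graph has this form. The wave function divergence is a function of $W_4\bar W_4$ and vanishes too. Thus the model (\ref{action}) with cubic $W$ is finite to all orders.

It remains to calculate the flow of the couplings. The divergence of $V_2$ is obtained by replacing each $I_{ijk}$ by $\ln\Lambda/16\pi^2$. Let $D=\partial_{\bar\phi}+\bar W_2\,\partial_F$, where, unlike in $\nabla_s$, repeated derivatives also act on $\bar W_2$. The cubic vertex is
\bea
&&\nabla_s\nabla_t\nabla_u{\cal V}=r^3stu\,T_3+r^2(st+tu+us)\,T_2+r(s+t+u)\,T_1+T_0,\nn\\
&&T_3=U_{\phi\phi\phi},\quad T_2=DU_{\phi\phi},\quad T_1=D^2U_\phi,\quad T_0=D^3U+\bar W_4(\bar F-U_F).
\eea
By (\ref{sums}), the coefficient of $\ln\Lambda/16\pi^2$ in $V_B+V_C$ is
\be
\label{divgen}
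-\tfrac16T_3T_0-\tfrac12T_2T_1+\bar\mu^2Y_\phi DY+\tfrac12\bar W_3\big[(2\bar\mu Y-b)Y_\phi-aDY\big].
\ee
For the family (\ref{UP}) we have
\bea
&&T_3=FW_4,\quad T_2=\bar\mu W_3,\quad T_1=\bar W_3W_2+W_4D^2(FP),\nn\\
&&T_0=\bar F\bar W_4+W_3\big(D^3-\bar W_4\partial_F\big)(FP),\nn\\
&&a=FW_3,\quad b=\bar\mu W_2+W_4D(FP),\quad Y_\phi=W_3,\quad DY=W_4DP.
\eea
We expand with the Leibniz rule, using $DF=\bar W_2$, $D^2F=\bar W_3$ and $D^3F=\bar W_4$. All terms without a factor $F$ cancel, and we get
\bea
\label{div}
V_2^{\rm div}&=&-\frac{\ln\Lambda}{16\pi^2}\,W_4\Big(\tfrac16\bar W_4F\bar F+FW_3\,{\cal H}P\Big),\\
\label{H}
{\cal H}&=&\tfrac16F\big(D^3-\bar W_4\partial_F\big)+\bar W_2D^2+\tfrac32\bar W_3D.
\eea
This has the form predicted by the all-order argument. In particular, ${\cal H}F^2=2\bar W_2^3+6F\bar W_2\bar W_3$, in agreement with the divergence of (\ref{E}).

The first term of (\ref{div}) gives the anomalous dimension $\eta/16\pi^2$ of the fields, with $\eta=W_4\bar W_4/12=3g\bar g$. Let a dot denote $16\pi^2\rho\,d/d\rho$ at fixed renormalized fields. After rescaling the fields to canonical normalization, we obtain
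\be
\label{RG}
\dot P=W_4{\cal H}P+\eta\big(F\partial_F+\bar\phi\,\partial_{\bar\phi}-2\big)P,\qquad
\dot{\bar W}_1=\eta\big(1+\bar\phi\,\partial_{\bar\phi}\big)\bar W_1.
\ee
The first equation contains the two-loop beta functions of all seven couplings.

All seven are generated from the star product. On monomials, $D$ acts by $F\to\bar W_2\to\bar W_3\to\bar W_4$, and the negative term in (\ref{H}) only removes one of the terms of $D^3$. Hence ${\cal H}$ has nonnegative coefficients, and no cancellations occur in its powers. Its successive applications produce
\be
F^2\ \to\ \{F\bar W_2\bar W_3,\ \bar W_2^3\}\ \to\ \{F\bar W_3^3,\ \bar W_2^2\bar W_3^2\}\ \to\ \bar W_2\bar W_3^4\ \to\ \bar W_3^6.
\ee
These monomials are linearly independent when $\bar g\neq0$ and $3\bar m\bar g\neq\bar\lambda^2$. So, for generic parameters, the list (\ref{P}) cannot be shortened as long as the fields are only rescaled.

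Since $\bar F$ is a Lagrange multiplier imposing $F=\bar W_1$, correlators of the physical fields depend on $P$ only through $\hat P(\bar\phi)=P|_{F=\bar W_1}$. The flow must therefore close on $\hat P$, and it does. On this surface $D$ becomes $d/d\bar\phi$, and the remaining terms with $\partial_FP$ cancel between the two equations (\ref{RG}). We are left with
\be
\label{RGon}
\dot{\hat P}=W_4\Big(\tfrac16\bar W_1\hat P'''+\bar W_2\hat P''+\tfrac32\bar W_3\hat P'\Big)+\eta\big(\bar\phi\hat P'-2\hat P\big).
\ee

For the star product, the leading term of $\hat P$ is $\frac16c^2\bar g^2\bar\phi^6$, and we use its coefficient to define the running parameter $\Sigma^2=-2c^2$. By (\ref{RGon}), this coefficient grows at the rate
\be
6g\bar g\,(20+90+54)+4\eta=996\,g\bar g,
\ee
while $\bar g^2$ and $g\bar g$ both grow at the rate $8\eta=24g\bar g$. Therefore,
\be
\label{run}
\rho\frac{d\Sigma^2}{d\rho}=\frac{243}{4\pi^2}\,g\bar g\,\Sigma^2,\qquad \Sigma^2(\rho)\propto\big(g\bar g\big)^{81/2}(\rho).
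\ee
The physical noncommutativity parameter thus decreases towards the infrared, as a fixed power of the quartic coupling.

We have obtained the effective potential of the chiral model on the three-dimensional noncommutative superspace through two loops, exactly in $\Sigma$ and for arbitrary superpotentials. A superpotential correction without $Q$-derivatives first appears at two loops, and (\ref{allloop}) gives its highest power of $\Sigma$ at every order. The cubic model is finite. The quartic one is renormalizable once the couplings (\ref{P}) are included, and their flow is given by (\ref{RG}).

The derivation of (\ref{VA})--(\ref{VC}), (\ref{E}) and (\ref{allloop}) used only the traces of two-component spinors, and not the values of the integrals. With four-dimensional integrals, the same formulas give the regularized potentials of the ${\cal N}=\frac12$ model of \cite{Sei}, to which the counterterm graphs must be added.

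We have not treated backgrounds with $\bar\psi\neq0$. Beyond two loops, we have evaluated neither the integrals $V_G$ nor the lower powers of $\Sigma$ in (\ref{allloop}). These questions, and the coupling to gauge superfields, remain open.

\begin{thebibliography}{99}
\bibitem{Superspace} S. J. Gates, M. T. Grisaru, M. Ro\v{c}ek and W. Siegel, {\it Superspace, or One Thousand and One Lessons in Supersymmetry} (Benjamin/Cummings, 1983), hep-th/0108200.
\bibitem{FL} S. Ferrara and M. A. Lled\'o, hep-th/0002084.
\bibitem{KPT} D. Klemm, S. Penati and L. Tamassia, hep-th/0104190.
\bibitem{Sei} N. Seiberg, hep-th/0305248.
\bibitem{BFR1} R. Britto, B. Feng and S.-J. Rey, hep-th/0306215.
\bibitem{TY} S. Terashima and J.-T. Yee, hep-th/0306237.
\bibitem{BFR2} R. Britto, B. Feng and S.-J. Rey, hep-th/0307091.
\bibitem{BBP} A. T. Banin, I. L. Buchbinder and N. G. Pletnev, hep-th/0405063.
\bibitem{ABBP} O. D. Azorkina, A. T. Banin, I. L. Buchbinder and N. G. Pletnev, hep-th/0601045.
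\bibitem{GPR} M. T. Grisaru, S. Penati and A. Romagnoni, hep-th/0307099.
\bibitem{JJP} I. Jack, D. R. T. Jones and R. Purdy, arXiv:0808.0400.
\bibitem{BF} R. Britto and B. Feng, hep-th/0307165.
\bibitem{Rom} A. Romagnoni, hep-th/0307209.
\bibitem{BR} D. Berenstein and S.-J. Rey, hep-th/0308049.
\bibitem{earlier} A. F. Ferrari, M. Gomes, J. R. Nascimento, A. Yu. Petrov and A. J. da Silva, hep-th/0607087.
\bibitem{twist} C. Palechor, A. F. Ferrari and A. G. Quinto, arXiv:1609.09863.
\bibitem{GNP} F. S. Gama, J. R. Nascimento and A. Yu. Petrov, arXiv:1406.5418.
\bibitem{BMS} I. L. Buchbinder, B. S. Merzlikin and I. B. Samsonov, arXiv:1201.5579.
\bibitem{HKKS} T. Hatanaka, S. V. Ketov, Y. Kobayashi and S. Sasaki, hep-th/0502026.
\bibitem{AGVM} L. \'Alvarez-Gaum\'e and M. A. V\'azquez-Mozo, hep-th/0503016.
\bibitem{FKRS} K. Farakos, K. Kajantie, K. Rummukainen and M. Shaposhnikov, hep-ph/9404201.
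\bibitem{KKM} H. Kawai, T. Kuroki and T. Morita, hep-th/0303210.
\bibitem{OV} H. Ooguri and C. Vafa, hep-th/0302109.
\bibitem{AGM} L. \'Alvarez-Gaum\'e and J. L. Ma\~nes, Mod. Phys. Lett. A {\bf 6}, 2039 (1991).
\bibitem{Collins} J. C. Collins, {\it Renormalization} (Cambridge University Press, 1984).
\end{thebibliography}
\end{document}
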